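\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\del{\partial}
\newcommand{\Z}{\mathbb{Z}}
\def\RHom{\operatorname{{\mathbf R}Hom}}
\def\RGamma{\operatorname{{\mathbf R}\Gamma}}
\def\LLambda{\operatorname{{\mathbf L}\Lambda}}
\def\pd{\operatorname{pd}}
\def\cf{\operatorname{cf}}
\def\invlim{\varprojlim}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\cosupp{\operatorname{cosupp}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\H{\operatorname{H}}
\newcommand{\wdia}{\mathrm{w}\diamondsuit}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
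\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Cosupport and completeness]{Cosupport and completeness in commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D09, 13E05, 13J10, 03E35, 03E75}
\keywords{cosupport, completion, weak diamond, independence, derivation}

\begin{document}

\begin{abstract}
Assuming the axiom of constructibility, we show that a commutative noetherian ring of finite Krull dimension has full cosupport if and only if none of its quotients is a complete local domain of dimension one. This answers a question of Thompson under that axiom. Assuming the continuum hypothesis, we determine the cosupport of every finitely generated module over every commutative noetherian ring of cardinality at most $2^{\aleph_0}$. Finally, we prove in ZFC that every subset of the spectrum of a complete local ring that contains the closed point occurs as the cosupport of a noetherian local ring. It follows that our formula for rings of cardinality at most $2^{\aleph_0}$ is independent of ZFC.
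\end{abstract}
\maketitle

\section*{Introduction}
Benson, Iyengar, and Krause \cite{BIK12} introduced cosupport as the invariant behind Neeman's classification \cite{Nee11} of the colocalizing subcategories of the derived category of a commutative noetherian ring $R$. It has proved hard to compute even for the module $R$ itself. The ring $\Z$ has {\em full cosupport}, meaning that every prime occurs, whereas the cosupport of a complete local ring is a single point.

Sather-Wagstaff and Wicklein \cite[Question 6.13]{SWW17} asked whether the cosupport of $R$ is the closed set defined by the largest ideal at which $R$ is adically complete. Thompson \cite{Tho18} showed that it need not be closed. He also reduced the cosupport of finitely generated modules to that of the ring, in finite Krull dimension, and established full cosupport for countable rings, for $k[x,y]_{(x,y)}$, and for one-dimensional domains that are not complete local. He then asked which noetherian domains, complete at no nonzero ideal, have full cosupport \cite[Question 5.1]{Tho18}. Nakamura \cite{Nak19} proved that finitely generated algebras over a field have full cosupport, and asked whether the cosupport of a ring is always closed under specialization.

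These results on full cosupport depend on countability, on dimension one, or on a presentation by polynomials. In this paper we treat general noetherian rings. As with the Whitehead problem, set theory turns out to be part of the answer.

\begin{center}* \quad * \quad *\end{center}

A prime $\p$ belongs to $\cosupp_RM$ if $\RHom_R(k(\p),M)$ is not acyclic, where $k(\p)$ is the residue field at $\p$. Call a complete noetherian local domain of dimension one a {\em formal curve}. If $R/\p$ is a formal curve, then $\p\notin\cosupp_RR$. Under G\"odel's axiom of constructibility, $V=L$, there is no other obstruction to full cosupport.

\begin{thmintro}[cf.\ Theorem \ref{full_thm}]\label{introA}
Assume $V=L$. For a commutative noetherian ring $R$ of finite Krull dimension, the following are equivalent:
\begin{enumerate}
\item $\cosupp_RR=\Spec R$;
\item $\cosupp_RM=\supp_RM$ for every finitely generated $R$-module $M$;
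\item No quotient of $R$ is a formal curve.
\end{enumerate}
\end{thmintro}

In this setting it follows that every Jacobson ring has full cosupport, that full cosupport is a local property, and that it ascends along maps essentially of finite type (Corollary \ref{full_cor}). We do not know whether $V=L$ can be omitted from Theorem \ref{introA}; the theorem does show that ZFC, if consistent, cannot produce a counterexample.

For rings of cardinality at most $2^{\aleph_0}$ we obtain the entire cosupport. Say that a domain $D$ is {\em $\omega$-complete} if there are nonzero ideals $I_0\supseteq I_1\supseteq\cdots$ such that $D\to\invlim_nD/I_n$ is bijective.

\begin{thmintro}[cf.\ Theorem \ref{formula_thm}, Corollary \ref{independence}]\label{introB}
Assume the continuum hypothesis. If $R$ is a commutative noetherian ring with $|R|\le 2^{\aleph_0}$ and $M$ is a finitely generated $R$-module, then
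\begin{align*}
\cosupp_RM=\{\p\in\supp_RM\mid R/\p\text{ is not $\omega$-complete}\}.\tag{$\star$}
\end{align*}
If instead $2^{\aleph_0}=2^{\aleph_1}$, then $(\star)$ fails for a two-dimensional regular local ring $R=M$ of cardinality $2^{\aleph_0}$.
\end{thmintro}

The second half comes from the next result, which uses no additional axioms. It says that the cosupport of a local ring can be as complicated as one likes.

\begin{thmintro}[cf.\ Theorem \ref{realization}]\label{introC}
Let $(A,\m)$ be a complete noetherian local ring and $W$ any subset of $\Spec A$ containing $\m$. There is a flat local map $A\to R$, with $R$ a noetherian local ring with maximal ideal $\m R$, such that $\p\mapsto\p R$ is a homeomorphism from $W$ onto $\cosupp_RR$.
\end{thmintro}

The common problem is to decide when $\RHom_D(Q,D)$ vanishes, for a noetherian domain $D$ with fraction field $Q$. When $|D|$ is regular, we adapt Shelah's method for the Whitehead problem \cite{She74} to show that vanishing is already caused by inverting fewer than $|D|$ elements. When $|D|$ is singular, we turn vanishing into an interpolation property along the curves through a closed point, and defeat that property by diagonalization. This second argument takes place in ZFC. It extends Thompson's theorem on countable rings to domains whose cardinality is any strong limit of countable cofinality (Corollary \ref{singular_cor}).

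\begin{center}* \quad * \quad *\end{center}

The paper is organized as follows. Section \ref{sec_prelim} fixes notation and states the results we quote, and Section \ref{sec_chain} treats $\omega$-complete domains. Domains of regular and of singular cardinality are the subjects of Sections \ref{sec_regular} and \ref{sec_singular}. In Section \ref{sec_main} we prove Theorem \ref{introA} and the formula $(\star)$. Section \ref{sec_examples} contains Theorem \ref{introC}, the independence result, and examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport in a noetherian domain}\label{sec_prelim}
We collect what is needed from homological algebra and from set theory.

\subsection*{Setting and notation}
Rings are commutative. The letter $R$ denotes a noetherian ring, and $D$ a noetherian domain with fraction field $Q$. Multiplicative subsets of $D$ do not contain $0$. Complexes are indexed cohomologically, and $\Ext^i_R(X,Y)=\H^i\RHom_R(X,Y)$ for complexes $X$ and $Y$.

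For an ideal $\a$, write $\widehat R^{\a}$ for the $\a$-adic completion, $\LLambda^\a$ for derived completion, and $\RGamma_\a$ for derived torsion. The last is given by tensoring with $\bigotimes_i[R\to R_{f_i}]$, where $f_1,\dots,f_r$ generate $\a$. We use the standard isomorphisms \cite{AJL97}
\begin{gather*}
\RHom_R(\RGamma_\a X,\RGamma_\a Y)\simeq\RHom_R(\RGamma_\a X,Y)\simeq\RHom_R(X,\LLambda^\a Y)
\end{gather*}
and $\LLambda^\a R\simeq\widehat R^\a$.

A flat $R$-module has projective dimension at most $\dim R$ \cite{Jen70,RG71}. If $|S|\le\aleph_m$ with $m<\omega$, then $\pd_RS^{-1}R\le m+1$ \cite{Oso68}.

\subsection*{Cosupport}
We quote three results of Thompson. First, if $R\to R'$ is a finite ring map, then $\cosupp_{R'}R'$ is the preimage of $\cosupp_RR$; see \cite[Theorem 4.6]{Tho18}, and \cite[Section 5]{NT20} for a correction to its proof. In particular,
\begin{align}\label{reduce}
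\p\in\cosupp_RR\iff 0\in\cosupp_{R/\p}R/\p .
\end{align}
Second, if $\pd_RR_\p<\infty$ for all $\p$, as is the case when $\dim R<\infty$ or $|R|<\aleph_\omega$, then every finitely generated $R$-module $M$ satisfies \cite[Corollary 4.4]{Tho18}
\begin{align}\label{modules}
\cosupp_RM=\supp_RM\cap\cosupp_RR.
\end{align}
Third, if $\dim D=1$ and $0\notin\cosupp_DD$, then $D$ is a formal curve \cite[Theorem 4.13]{Tho18}.

For a multiplicative set $S\subseteq D$, say that $D$ is {\em derived $S$-complete} if
$$\RHom_D(S^{-1}D,D)\simeq0.$$
For $S=D\setminus\{0\}$ this means $0\notin\cosupp_DD$. If $\p\cap S=\varnothing$, then $k(\p)\otimes_DS^{-1}D\cong k(\p)$, so adjunction gives:
\begin{align}\label{meets}
\text{If $D$ is derived $S$-complete, then every prime in $\cosupp_DD$ meets $S$.}
\end{align}

\subsection*{A complex of cochains}
Preorder $S$ by divisibility in $D$. Then $S^{-1}D$ is the directed union of the free modules $s^{-1}D$, so it has the bar resolution with $n$-th term $\bigoplus_{s_0|\cdots|s_n}s_0^{-1}D$. Let $C(S)$ be the $D$-dual of this resolution. Thus
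$$\H^nC(S)=\Ext^n_D(S^{-1}D,D)={\invlim_{s\in S}}^{\!n}\,sD,$$
and an element of $C^n(S)$ is a $D$-valued function on the chains $s_0|\cdots|s_n$ in $S$. For $S\subseteq S'$, restriction $C(S')\to C(S)$ is a surjective chain map. If $S$ is the union of a chain of multiplicative sets $S_\alpha$, then $C(S)=\invlim_\alpha C(S_\alpha)$.

The exact sequences $0\to sD\to D\to D/sD\to0$ also show:
\begin{align}\label{complete}
\text{If $D$ is derived $S$-complete, then $D\to\textstyle\invlim_{s\in S}D/sD$ is bijective.}
\end{align}

\subsection*{Set theory}
Our reference is \cite{EM02}. An infinite cardinal $\mu$ is a {\em strong limit} if $2^\lambda<\mu$ for all $\lambda<\mu$. Let $\kappa$ be a regular uncountable cardinal. A {\em club} is a closed unbounded subset of $\kappa$, and a {\em stationary} set is one that meets every club. For $E\subseteq\kappa$, the {\em weak diamond} $\wdia(E)$ states: for every $F\colon2^{<\kappa}\to2$ there is $g\in2^\kappa$ such that, for every $b\in 2^\kappa$, the set $\{\alpha\in E\mid F(b|\alpha)=g(\alpha)\}$ is stationary.

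Devlin and Shelah \cite{DS78} proved that $2^{\aleph_0}<2^{\aleph_1}$ implies $\wdia(\omega_1)$. The axiom $V=L$ implies the generalized continuum hypothesis (GCH), and by Jensen \cite{Jen72} it implies $\wdia(E)$ for every stationary subset $E$ of every regular uncountable cardinal. These are the only consequences of $V=L$ that we use. Statements below that mention no additional axiom are proved in ZFC.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness along a chain of ideals}\label{sec_chain}
This section deals with countable multiplicative sets. We say that $D$ is {\em complete along} a chain $I_0\supseteq I_1\supseteq\cdots$ of nonzero ideals if $D\to\invlim_nD/I_n$ is bijective. The notion is familiar from the theory of slender rings; see \cite[Chapter III]{EM02} and \cite{JJT17}.

\begin{lem}\label{countable_S}
The domain $D$ is $\omega$-complete if and only if it is derived $S$-complete for some countable $S$. In that case $0\notin\cosupp_DD$.
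\end{lem}
\begin{proof}
A countable $S$ has a cofinal sequence $s_0|s_1|\cdots$. If $D$ is derived $S$-complete, then it is complete along $(s_nD)$ by (\ref{complete}).

Conversely, let $D$ be complete along $(I_n)$, and let $S$ be generated by one nonzero element from each $I_n$. There is an exact sequence
$$0\to D\to\textstyle\prod_nD/I_n\to\prod_nD/I_n\to0,$$
and $\RHom_D(S^{-1}D,D/I_n)\simeq0$ for all $n$. So $D$ is derived $S$-complete. The last assertion follows from (\ref{meets}).
\end{proof}

The nested equations in the next proof are a device of Dudley \cite{Dud61}.

\begin{lem}\label{chain_lemma}
Let $D$ be complete along $(I_n)$.
\begin{enumerate}
\item Some $I_n$ is contained in the Jacobson radical of $D$.
\item Every valuation $v\colon Q\to\Z\cup\{\infty\}$ is nonnegative on $D$.
\item If $D$ is essentially of finite type over a noetherian subring $A$, then $D$ is a finitely generated $A$-module. If $D$ is a localization of $A$, then $D=A$.
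\end{enumerate}
\end{lem}
\begin{proof}
We may assume $I_0\ne D$.

(1): Otherwise there are $a_n\in I_n$ such that $1-a_n$ is a nonunit. The product $b_n=\prod_{m\ge n}(1-a_m)$ converges to an element of $1+I_n$, so it is nonzero. As $b_n=(1-a_n)b_{n+1}$, the ideals $b_nD$ increase strictly, which is impossible.

(2): Suppose $v$ takes a negative value on $D$. Then there are $a_n\in I_n$ with $v(a_n)<0$. Fix integers $m_n>-v(a_n)$. The equations
$$x_n=1+a_nx_{n+1}^{m_n}\qquad(n\ge0)$$
have a solution in $D$. Indeed, set $x_N=1$ and solve for $x_{N-1},\dots,x_0$. Passing from $N$ to $N+1$ changes these values by elements of $I_N$, so they converge as $N\to\infty$.

If $v(x_{n+1})>0$, then $v(x_n)=0$. If $v(x_{n+1})\le0$, then $v(x_n)=v(a_n)+m_nv(x_{n+1})<v(x_{n+1})$. In both cases $v(x_n)\le0$. Hence the second case always occurs, and $v(x_0)<v(x_1)<\cdots\le0$, a contradiction.

(3): If $b\in D$ is not integral over $A$, then $b^{-1}$ lies in a prime $\q$ of $A[b^{-1}]$. The field $Q$ is finitely generated over the fraction field of $A$, so some discrete valuation ring of $Q$ dominates $A[b^{-1}]_\q$ \cite[Tag 00PH]{Stacks}. This contradicts (2), and so $D$ is integral over $A$. Write $D$ as a localization of a finitely generated $A$-subalgebra $D_0$, which is then finite over $A$. By integrality, an element of $D_0$ that is a unit in $D$ is a unit in $D_0$. Thus $D=D_0$.
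\end{proof}

\begin{prop}\label{countable_Q}
If $D$ is derived $S$-complete for a countable $S$ with $S^{-1}D=Q$, then $D$ is a formal curve.
\end{prop}
\begin{proof}
As $0\notin\cosupp_DD$, the domain $D$ is not a field, and it suffices to show $\dim D\le1$. Let $s_0|s_1|\cdots$ be cofinal in $S$. Then $D$ is complete along $(s_nD)$, and every nonzero ideal contains some $s_n$.

Suppose $\m$ is a prime of height at least $2$; we may assume $s_0\in\m$. We construct $f_n\in\m$ lying in no minimal prime of $s_nD$, with $f_{n+1}-f_n\in s_n\m$. Prime avoidance gives $f_0$. Given $f_n$, no height one prime contains $f_nD+s_n\m$, since it would contain both $f_n$ and $s_n$. By prime avoidance for cosets \cite[Exercise 16.8]{Mat89}, some $f_{n+1}\in f_n+s_n\m$ avoids the minimal primes of $s_{n+1}D$.

The limit $f$ satisfies $f\equiv f_n\pmod{s_nD}$ for all $n$. So $f$ lies in $\m$ but in no height one prime, contrary to the principal ideal theorem.
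\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport via weak diamonds}\label{sec_regular}
Here we show that the vanishing of $\RHom_D(Q,D)$ descends to a small multiplicative set.

Suppose $|D|=\kappa$ is regular and uncountable. Write $S_\kappa=D\setminus\{0\}$ as the union of an increasing chain $(S_\alpha)_{\alpha<\kappa}$ of multiplicative sets of cardinality less than $\kappa$, continuous at limit ordinals. For $\alpha\le\kappa$, set
$$H^n_\alpha=\Ext^n_D(S_\alpha^{-1}D,D).$$
The following lemma is a cochain form of Shelah's argument \cite{She74}; compare \cite[Chapter XII]{EM02}, and \cite{VV} for a related use of weak diamonds with derived limits.

\begin{lem}\label{diamond_lemma}
Let $n\ge0$. Suppose $H^{n+1}_\kappa=0$, and $H^{n+1}_\alpha=0$ for all $\alpha$ in a club $\Gamma$. Set
$$E=\{\alpha\in\Gamma\mid H^n_\beta\to H^n_\alpha\text{ is not surjective for some $\beta$ with }\alpha<\beta<\kappa\}.$$
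Then $\wdia(E)$ fails.
\end{lem}
\begin{proof}
Assume $\wdia(E)$. Let $\alpha'$ denote the successor of $\alpha$ in $\Gamma$. Shrinking $\Gamma$ changes $E$ only by a nonstationary set, so we may assume that $H^n_{\alpha'}\to H^n_\alpha$ is not surjective for any $\alpha\in E$. For such $\alpha$, choose a cocycle $y_\alpha\in C^n(S_\alpha)$ that does not extend to a cocycle on $S_{\alpha'}$. Set $y_\alpha=0$ for $\alpha\in\Gamma\setminus E$.

We define cocycles $z_\eta\in C^{n+1}(S_\alpha)$, for $\alpha\in\Gamma\cup\{\kappa\}$ and $\eta\in2^\alpha$, compatible with restriction. Start with $0$ at the least element of $\Gamma$, and take unions at limit stages. Given $z_\eta$ with $\alpha\in\Gamma$, choose $w_\eta$ with $\del w_\eta=z_\eta$. For $i=0,1$, choose an extension $w_{\eta,i}\in C^n(S_{\alpha'})$ of $w_\eta+iy_\alpha$. For $\zeta\in2^{\alpha'}$ extending $\eta$, put $z_\zeta=\del w_{\eta,\zeta(\alpha)}$.

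Let $\alpha\in E$, $\eta\in2^\alpha$, and $u\in C^n(S_\alpha)$. For at most one $i$ does $u$ extend to some $u_i\in C^n(S_{\alpha'})$ with $\del u_i=\del w_{\eta,i}$. Otherwise
$$(w_{\eta,1}-u_1)-(w_{\eta,0}-u_0)$$
would be a cocycle extending $y_\alpha$. Let $F(\eta,u)$ be a value of $i$ for which there is no such extension.

Fix a bijection of $\kappa$ with $\kappa\sqcup D^{n+2}$. It codes a pair $(\eta,u)\in2^\kappa\times C^n(S_\kappa)$, using the graph of $u$, by an element $b\in2^\kappa$. Since $\kappa$ is regular and uncountable, $b|\alpha$ codes $(\eta|\alpha,u|S_\alpha)$ for all $\alpha$ in a club. Hence $\wdia(E)$ yields $g\in2^\kappa$ such that, for every such pair, $F(\eta|\alpha,u|S_\alpha)=g(\alpha)$ for some $\alpha\in E$.

As $H^{n+1}_\kappa=0$, we have $z_g=\del u$ for some $u\in C^n(S_\kappa)$. Take $\alpha\in E$ with $F(g|\alpha,u|S_\alpha)=g(\alpha)$. The cochain $u|S_{\alpha'}$ extends $u|S_\alpha$ and has coboundary $\del w_{g|\alpha,g(\alpha)}$. This contradicts the definition of $F$.
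\end{proof}

\begin{thm}\label{reflection}
Let $|D|=\kappa$ be regular and uncountable, and assume $\wdia(E)$ for every stationary $E\subseteq\kappa$. Suppose $\dim D<\infty$ or $\kappa<\aleph_\omega$. If $0\notin\cosupp_DD$, then $D$ is derived $S$-complete for some $S$ with $|S|<\kappa$.
\end{thm}
\begin{proof}
We have $H^n_\kappa=0$ for all $n$. The bounds on projective dimension give an integer $d$ with $H^n_\alpha=0$ for all $\alpha$ and all $n>d$. We show by descending induction on $n$ that $H^n_\alpha=0$ for all $\alpha$ in a club.

Suppose this holds for $n+1$, on a club $\Gamma$. The set $E$ of Lemma \ref{diamond_lemma} is not stationary, so there is a club $\Gamma'\subseteq\Gamma\setminus E$. Restriction of cochains is surjective, so for $\alpha\in\Gamma'$ every $n$-cocycle on $S_\alpha$ extends to a cocycle at the next element of $\Gamma'$. Continuing along $\Gamma'$, with unions at limit stages, extends it to a cocycle on $S_\kappa$. Thus $H^n_\kappa\to H^n_\alpha$ is surjective, and $H^n_\alpha=0$.

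Finally take $S=S_\alpha$, with $\alpha$ in the intersection of the clubs found for $0\le n\le d$.
\end{proof}

At $\aleph_1$, the weak diamond for $\omega_1$ alone is enough. The ring structure replaces the passage through limit stages.

\begin{thm}\label{aleph_one}
Assume $2^{\aleph_0}<2^{\aleph_1}$, and let $|D|\le\aleph_1$. Then $0\notin\cosupp_DD$ if and only if $D$ is $\omega$-complete.
\end{thm}
\begin{proof}
In view of Lemma \ref{countable_S}, we assume $0\notin\cosupp_DD$ and $|D|=\aleph_1$, and must find a countable $S$ for which $D$ is derived $S$-complete. As $D$ is not a field, we may arrange that $S_0$ contains a nonunit.

We have $H^2_\alpha=0$ for all $\alpha\le\omega_1$. Since $\wdia(\omega_1)$ holds, Lemma \ref{diamond_lemma} gives $\alpha<\omega_1$ such that $H^1_\beta\to H^1_\alpha$ is surjective whenever $\alpha<\beta<\omega_1$. Put $S=S_\alpha$, $L=S^{-1}D$, and $H=\Ext^1_D(L,D)$. Each $f\ne0$ acts invertibly on $H^1_\beta$ for large $\beta$, so $H=fH$. As $\pd_DL\le1$, it follows that $\Ext^1_D(L,D/fD)=0$, and then that
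\begin{align}\label{ext_one}
\Ext^1_D(L,D/\p)=0\quad\text{for every prime }\p\ne0.
\end{align}

Let $Y$ be the set of nonzero primes $\p$ such that every maximal ideal containing $\p$ meets $S$. Let $Y'$ be the set of those such that no maximal ideal containing $\p$ meets $S$. These sets are disjoint and closed under specialization, and $Y\neq\varnothing$.

\medskip\noindent
{\em Claim 1:} If $\p\ne0$ and $\p\notin Y'$, then $\RHom_D(L,D/\p)\simeq0$ and $\p\in Y$.

\smallskip\noindent
{\em Proof of Claim 1:} This is clear if $\p$ meets $S$. Otherwise some $s\in S$ is a nonzero nonunit in $D/\p$, and $\Hom_D(L,D/\p)=0$ by Krull's intersection theorem. With (\ref{ext_one}), this gives $\RHom_D(L,D/\p)\simeq0$. So $D/\p$ is derived complete for the image of $S$. By (\ref{complete}) and Lemma \ref{chain_lemma}(1), some element of $S$ maps into the Jacobson radical of $D/\p$. Hence $\p\in Y$.

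\medskip\noindent
{\em Claim 2:} The set $Y'$ is empty.

\smallskip\noindent
{\em Proof of Claim 2:} Let $f\ne0$. By Claim 1, the sets $Y$ and $Y'$ partition $\Spec D/fD$. Each part is a union of irreducible components, so is closed. There is therefore a unique idempotent $e_f\in D/fD$ with value $1$ on $Y$ and $0$ on $Y'$. The $e_f$ form an idempotent of $\invlim_{f\ne0}D/fD$, which is the domain $D$ by (\ref{complete}). This idempotent is nonzero because $Y\ne\varnothing$. So it equals $1$, and $Y'=\varnothing$.

\medskip
The two claims and a prime filtration give $\RHom_D(L,D/fD)\simeq0$ for all $f\ne0$. Hence $H$ is a $Q$-vector space. Also $\Hom_D(L,D)=0$, so $\RHom_D(L,D)\simeq H[-1]$. Therefore
$$H\cong\Hom_D(Q,H)\cong\Ext^1_D(Q\otimes_DL,D)=\Ext^1_D(Q,D)=0,$$
and $D$ is derived $S$-complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport of domains of singular cardinality}\label{sec_singular}
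Clubs are of no use at a singular cardinal, so we work instead with the curves through one closed point. No additional axioms are needed in this section.

\subsection*{Interpolation along curves}
Let $\m$ be a maximal ideal of $D$ of height $d=n+1\ge1$. Set $B=D_\m$, with residue field $k$ and completion $\widehat B$. Fix a system of parameters $x,y_1,\dots,y_n$ of $B$ and a set $\Sigma\subseteq B$ of representatives for $k$. For $J\subseteq\{1,\dots,n\}$ and $c\in\Sigma^J$, put
$$\a_c=(y_i-c_ix\mid i\in J)\subseteq B.$$
If $c\in\Sigma^n$, then $\a_c+xB$ is primary to the maximal ideal, and $\dim B/\a_c=1$.

\begin{prop}\label{interpolation}
Suppose $\Ext^d_D(Q,D)=0$. For every function $a\colon\Sigma^n\to\widehat B$ there are functions $b_1,\dots,b_n\colon\Sigma^n\to\widehat B$, with $b_i$ independent of the $i$-th coordinate, such that
$$a(c)-b_1(c)-\cdots-b_n(c)\in B+\a_c\widehat B\quad\text{for all }c\in\Sigma^n.$$
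\end{prop}
\begin{proof}
For $B$-complexes, $\RHom_B$ and $\RHom_D$ agree, and we omit the subscript. Let $U_i$ be the multiplicative set generated by the elements $y_i-cx$ with $c\in\Sigma$. Put
$$K_J=B_x\otimes_B\bigotimes_{i\in J}\,[B\to U_i^{-1}B],$$
where each bracket sits in degrees $0$ and $1$. Write $K=K_{\{1,\dots,n\}}$. Its term of degree $n$ is a localization $F\subseteq Q$ of $B$.

For fixed $i$, the elements $y_i-cx$ are pairwise comaximal in $B_x$. So partial fractions give $U_i^{-1}B_x/B_x=\bigoplus_{c\in\Sigma}B_{x(y_i-cx)}/B_x$. Taking tensor products, we find that the natural map
\begin{align}\label{partial_fractions}
\bigoplus_{c\in\Sigma^J}\RGamma_{\a_c}B_x\longrightarrow K_J
\end{align}
is a quasi-isomorphism. It is compatible with the projections $K_J\to K_{J'}$ for $J'\subseteq J$.

Thus $\RHom(K_J,B)\simeq\prod_c\RHom(B_x,\widehat B^{\a_c})$. The factor indexed by $c$ is the fiber of the $x$-adic completion map $\widehat B^{\a_c}\to\widehat B^{\a_c+xB}$, which is an inclusion of subrings of $\widehat B$. Hence $\Ext^j(K_J,B)=0$ for $j\ne1$, and
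\begin{align}\label{ext_KJ}
\Ext^1(K_J,B)\cong\prod_{c\in\Sigma^J}\widehat B^{\a_c+xB}/\widehat B^{\a_c}.
\end{align}
Under these identifications, the projections induce the maps given by restricting $c$ and including subrings.

Tensoring the degreewise split sequences $0\to U_i^{-1}B[-1]\to[B\to U_i^{-1}B]\to B\to0$ gives an exact sequence of complexes
$$0\to F[-n]\to K\to\bigoplus_{|J|=n-1}K_J\to\cdots\to K_\varnothing\to0.$$
Break it into short exact sequences and use the vanishing of $\Ext^{j}(K_J,B)$ for $j\ge2$. The result is an exact sequence
\begin{align}\label{rho}
\bigoplus_{|J|=n-1}\Ext^1(K_J,B)\to\Ext^1(K,B)\xrightarrow{\ \rho\ }\Ext^d(F,B).
\end{align}
The function $a$ defines an element of $\Ext^1(K,B)=\prod_c\widehat B/\widehat B^{\a_c}$, and $\widehat B^{\a_c}\subseteq B+\a_c\widehat B$. By (\ref{ext_KJ}) and (\ref{rho}), it suffices to prove $\rho=0$. Set $G=\RGamma_\m B$.

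\medskip\noindent
{\em Claim 1:} The map $\Ext^1(K,G)\to\Ext^1(K,B)$ is surjective.

\smallskip\noindent
{\em Proof of Claim 1:} By (\ref{partial_fractions}), we may replace $K$ by $X=\RGamma_{\a_c}B_x$ with $c\in\Sigma^n$. We have $\Ext^1(X,B)=\Ext^1(X,\RGamma_{\a_c}B)$, and there is a triangle $G\to\RGamma_{\a_c}B\to X\to$. So the cokernel embeds in
$$\Ext^1(X,X)\cong\Ext^1(X,B_x)\cong\Ext^1(\RGamma_{\a_c}B,B_x)\cong\H^1(\LLambda^{\a_c}B_x)=0.$$

\medskip\noindent
{\em Claim 2:} The map $\Ext^d(Q,G)\to\Ext^d(F,G)$ is surjective.

\smallskip\noindent
{\em Proof of Claim 2:} We show $\Ext^{d+1}(Q/F,G)=0$. The module $\H^j(G)$ is artinian and vanishes for $j>d$. Let $M_j$ be its Matlis dual over $\widehat B$. Then $\Ext^i(Q/F,\H^j(G))$ is the Matlis dual of $\Tor^B_i(Q/F,M_j)$. This vanishes for $i\ge2$, as $F$ and $Q$ are flat. It remains to consider $(i,j)=(1,d)$. A nonzero $f\in B$ acts surjectively on $\H^d(G)$, since $\dim B/fB<d$. So $M_d$ is torsion-free over $B$, the map $F\otimes_BM_d\to Q\otimes_BM_d$ is injective, and $\Tor_1^B(Q/F,M_d)=0$.

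\medskip
By the two claims, the image of $\rho$ lies in the image of the composite
$$\Ext^d(Q,G)\to\Ext^d(Q,B)\to\Ext^d(F,B).$$
Since $\m$ is maximal, $G\simeq\RGamma_\m D$, and the map $G\to B$ factors through $D$. The first arrow therefore factors through $\Ext^d_D(Q,D)=0$.
\end{proof}

\subsection*{Diagonalization}
The next lemma is an elementary prediction principle of the same kind as Shelah's black box in \cite{She07}.

\begin{lem}\label{guess}
Let $P$ be a nonempty set, and suppose $|\Sigma|$ is a strong limit greater than $|P|$. There are functions $\chi_1,\dots,\chi_n\colon\Sigma^n\to P$ with the following property. If $g_1,\dots,g_n\colon\Sigma^n\to P$ and each $g_i$ is independent of the $i$-th coordinate, then some $c\in\Sigma^n$ satisfies $g_i(c)=\chi_i(c)$ for all $i$.
\end{lem}
\begin{proof}
Recursively, let $C_i$ be the set of all functions $C_1\times\cdots\times C_{i-1}\to P$; so $C_1=P$. As $|C_i|<|\Sigma|$, we may identify each $C_i$ with a subset of $\Sigma$. Put $\chi_i(c)=c_i(c_1,\dots,c_{i-1})$ for $c\in C_1\times\cdots\times C_n$, and define $\chi_i$ arbitrarily elsewhere. Given the $g_i$, choose $c_n,\dots,c_1$ in this order, letting $c_i$ be the function
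$$(e_1,\dots,e_{i-1})\longmapsto g_i(e_1,\dots,e_{i-1},*,c_{i+1},\dots,c_n).$$
Then $\chi_i(c)=g_i(c)$ for all $i$.
\end{proof}

\begin{thm}\label{singular}
Suppose $\mu=|D|$ is a singular strong limit and $0\notin\cosupp_DD$. Then $\cf\mu>\omega$, and some quotient of $D$ is a formal curve.
\end{thm}
\begin{proof}
As $D$ is not a field, we may use the notation above for any maximal ideal $\m$. From $\mu\le|\widehat B|\le|k|^{\aleph_0}$ we get $|\Sigma|=|k|=\mu$. Let $\theta=\cf\mu$, and write $B$ as the union of an increasing chain $(A_j)_{j<\theta}$ of additive subgroups of cardinality less than $\mu$. Let $P$ be the set of functions $\omega\to\theta$, so that $|P|<\mu$. For $\varphi\in P$, put
$$V_\varphi=\bigcap_{N<\omega}\bigl(A_{\varphi(N)}+\m^N\widehat B\bigr).$$
These subgroups cover $\widehat B$, and they increase with $\varphi$ in the pointwise order.

We claim that, for some $c\in\Sigma^n$ and $\varphi\in P$,
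\begin{align}\label{covering}
\widehat B=V_\varphi+B+\a_c\widehat B.
\end{align}
Suppose not. Take $\chi_i$ as in Lemma \ref{guess}, and let $\chi(c)\in P$ be an upper bound for $\chi_1(c),\dots,\chi_n(c)$. For every $c$, choose $a(c)\notin V_{\chi(c)}+B+\a_c\widehat B$. Let $b_i$ be given by Proposition \ref{interpolation}. Choose $g_i\colon\Sigma^n\to P$, independent of the $i$-th coordinate, with $b_i(c)\in V_{g_i(c)}$ for all $c$. At a point $c$ where $g_i(c)=\chi_i(c)$ for all $i$, the sum $\sum_ib_i(c)$ lies in $V_{\chi(c)}$. This contradicts the choice of $a(c)$, and proves the claim.

Fix $c$ and $\varphi$ as in (\ref{covering}), and set $C=B/\a_c$. Suppose $\theta=\omega$. For $N\ge1$, the $k$-vector space $\m^{N-1}C/\m^NC$ is nonzero, so it has $\mu$ elements. Successive approximation then gives $a\in\widehat C$ whose class in $C/\m^NC$ avoids the image of $A_{\max(\varphi(N),N)}$, for every $N\ge1$. But (\ref{covering}) puts $a$ in the image of $V_\varphi+A_j$ for some $j$, and any $N>j$ gives a contradiction.

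So $\theta>\omega$, and $\varphi$ is bounded by some $j<\theta$. Then $|V_\varphi|\le|A_j|^{\aleph_0}<\mu$, and (\ref{covering}) gives $|\widehat C/C|<|k|$. Every nonzero $B$-module has $k$ as a subquotient, so $\widehat C=C$. Hence $B/\p B$ is a formal curve for some prime $\p$ of $D$. It is a localization of $D/\p$, so it equals $D/\p$ by Lemma \ref{chain_lemma}(3).
\end{proof}

\begin{cor}\label{singular_cor}
A noetherian domain whose cardinality is a strong limit of countable cofinality has full cosupport.
\end{cor}
\begin{proof}
The countable case is \cite[Theorem 4.13]{Tho18}. In the uncountable case, $|D|\le|D/\m|^{\aleph_0}$ forces $|D/\m|=|D|$ for all maximal ideals $\m$. So every $D/\p$ has cardinality $|D|$. Apply Theorem \ref{singular} and (\ref{reduce}).
\end{proof}

\subsection*{Counting denominators}
To combine Theorems \ref{reflection} and \ref{singular}, we need to know how many elements must be inverted to reach $Q$.

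\begin{lem}\label{counting}
Let $\dim D\ge2$, and suppose $S^{-1}D=Q$ with $\mu=|S|$ infinite. Then $|D|\le\mu^{\aleph_0}$. If $\mu$ is an uncountable strong limit of countable cofinality, then $|D|=\mu$.
\end{lem}
\begin{proof}
Now let $(B,\m,k)$ be the localization of $D$ at a prime of height $2$, with parameters $x,y$. Each height one prime of $B$ is minimal over an element of $S$, so the set $X$ of these primes has $|X|\le\mu$. For $u\in B$, choose $\p(u)\in X$ containing $y-ux$. Then $x\notin\p(u)$, and so
\begin{align}\label{same_prime}
\p(u)=\p(u')\ \Longrightarrow\ u-u'\in\p(u).
\end{align}
In particular $|k|\le\mu$, and $|D|\le|\widehat B|\le|k|^{\aleph_0}\le\mu^{\aleph_0}$.

Under the further hypothesis, $\mu\le|D|\le|k|^{\aleph_0}$ gives $|k|=\mu$. Choose a set $\Sigma\subseteq B$ of $\aleph_1$ elements with distinct residues, and write $X=\bigcup_{j<\omega}X_j$ with $|X_j|<\mu$. For each $u\in\m$, choose $j$ and a countably infinite $\Sigma_u\subseteq\Sigma$ such that $c\mapsto\p(c+u)$ defines a function $h_u\colon\Sigma_u\to X_j$. By (\ref{same_prime}), $h_u$ is injective. If $h_u=h_{u'}$, then $u-u'$ lies in infinitely many height one primes, again by (\ref{same_prime}), and so $u=u'$. There are at most $\sum_j(\aleph_1\cdot|X_j|)^{\aleph_0}\le\mu$ such functions. Hence $|\m|\le\mu$ and $|B|=\mu$.
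\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosupport of rings and their finitely generated modules}\label{sec_main}
We now assemble the results on domains, beginning with full cosupport.

\begin{thm}\label{full_thm}
Let $R$ be a commutative noetherian ring. Assume one of the following:
\begin{enumerate}
\item[(i)] $V=L$, and either $\dim R<\infty$ or $|R|<\aleph_\omega$;
\item[(ii)] $2^{\aleph_0}<2^{\aleph_1}$ and $|R|\le\aleph_1$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $\cosupp_RR=\Spec R$;
\item $\cosupp_RM=\supp_RM$ for every finitely generated $R$-module $M$;
\item No quotient of $R$ is a formal curve.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by (\ref{modules}). A formal curve is $\omega$-complete, so (1) implies (3) by Lemma \ref{countable_S} and (\ref{reduce}).

Suppose (3) holds and (1) fails. Let $\p$ be maximal among the primes outside $\cosupp_RR$, and set $D=R/\p$. By (\ref{reduce}),
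$$\cosupp_DD=\Spec D\setminus\{0\}.$$
The domain $D$ is neither a field nor a formal curve, so $\dim D\ge2$. Whenever $D$ is derived $S$-complete, every nonzero prime meets $S$ by (\ref{meets}). Then $S^{-1}D=Q$, and $S$ is uncountable by Proposition \ref{countable_Q}. In particular, $D$ is uncountable and, by Lemma \ref{countable_S}, not $\omega$-complete. Under (ii), this contradicts Theorem \ref{aleph_one}.

Now assume (i), and let $\kappa=|D|$. By GCH, every singular cardinal is a strong limit. So Theorem \ref{singular} and (3) show that $\kappa$ is regular. By Theorem \ref{reflection}, $D$ is derived $S$-complete for some $S$ of cardinality $\mu<\kappa$. As noted above, $\mu$ is uncountable and $S^{-1}D=Q$. Lemma \ref{counting} gives $\mu<\kappa\le\mu^{\aleph_0}$, which under GCH forces $\cf\mu=\omega$. The second part of that lemma now gives $\kappa=\mu$, a contradiction.
\end{proof}

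\begin{cor}\label{full_cor}
Assume $V=L$, and let $\dim R<\infty$.
\begin{enumerate}
\item If $R$ is a Jacobson ring, then $R$ has full cosupport.
\item If $R$ has full cosupport, then so does every $R$-algebra $R'$ essentially of finite type.
\item The ring $R$ has full cosupport if and only if $R_\m$ does for every maximal ideal $\m$.
\end{enumerate}
\end{cor}
\begin{proof}
A formal curve is not a Jacobson ring, which gives (1). If $R'/\q$ is a formal curve, then it is finite over $R$ by Lemma \ref{chain_lemma}(3). By Thompson's theorem on finite maps, the contraction of $\q$ is then outside $\cosupp_RR$. This proves (2) and one direction of (3). For the other, a local quotient of $R$ is a quotient of some $R_\m$.
\end{proof}

We turn to the formula $(\star)$. Note that there is no restriction on Krull dimension.

\begin{thm}\label{formula_thm}
Assume $2^{\aleph_0}<2^{\aleph_1}$. If $R$ is a commutative noetherian ring with $|R|\le\aleph_1$ and $M$ is a finitely generated $R$-module, then
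$$\cosupp_RM=\{\p\in\supp_RM\mid R/\p\text{ is not $\omega$-complete}\}.$$
Under the continuum hypothesis, this applies whenever $|R|\le2^{\aleph_0}$.
\end{thm}
\begin{proof}
Apply Theorem \ref{aleph_one} to each $R/\p$, and use (\ref{reduce}) and (\ref{modules}).
\end{proof}

For these rings, Thompson's change of rings theorem extends from finite maps to all maps essentially of finite type.

\begin{cor}\label{base_change}
Assume the continuum hypothesis. Let $|R|\le2^{\aleph_0}$, let $R\to R'$ be essentially of finite type, and let $\q\in\Spec R'$ contract to $\p$. Then
$$\q\notin\cosupp_{R'}R'\iff R'/\q\text{ is finite over $R$ and }\p\notin\cosupp_RR.$$
\end{cor}
\begin{proof}
If $\q\notin\cosupp_{R'}R'$, then $R'/\q$ is $\omega$-complete, hence finite over $R$ by Lemma \ref{chain_lemma}(3). When $R\to R'/\q$ is finite, Thompson's theorem and (\ref{reduce}) show that $\q\in\cosupp_{R'}R'$ exactly when $\p\in\cosupp_RR$.
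\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples with prescribed cosupport}\label{sec_examples}
Before constructing rings with arbitrary cosupport, we apply the preceding section to some familiar rings.

\begin{example}
Under $V=L$, every affinoid algebra over a complete nonarchimedean field has full cosupport, being a Jacobson ring of finite dimension.

Under the continuum hypothesis, so does the ring $\mathbb C\{x_1,\dots,x_n\}$ of convergent power series. Indeed, its one-dimensional quotient domains are finite extensions of $\mathbb C\{x\}$, and so are not complete. Under the same hypothesis, let $R$ be essentially of finite type over a complete local ring $A$ with $|A|\le2^{\aleph_0}$, such as $\Z_p[\![t_1,\dots,t_n]\!]$. By Corollary \ref{base_change}, $\q\notin\cosupp_RR$ exactly when $R/\q$ is finite over $A$ and is not a field.
\end{example}

The rings in the next theorem are kernels of derivations. The use of derivations to cut out noetherian subrings goes back to Ferrand and Raynaud \cite{FR70} and was developed by Olberding \cite{Olb12}. Here the derivation is chosen to be the differential in a prescribed pure-injective resolution.

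\begin{thm}\label{realization}
Let $(A,\m)$ be a complete noetherian local ring and $\m\in W\subseteq\Spec A$. There is a flat local map $A\to R$, with $R$ a noetherian local ring with maximal ideal $\m R$ and $|R|\le|A|^{|W|+\aleph_0}$, such that $\p R$ is prime for every $\p\in\Spec A$ and
$$\cosupp_RR=\{\p R\mid\p\in W\}.$$
The map $\p\mapsto\p R$ is a homeomorphism from $W$ onto $\cosupp_RR$.
\end{thm}
\begin{proof}
Put $\nu=|A|^{|W|+\aleph_0}$, and let $t=(t_i)_{i\in I}$ be a family of $\nu$ variables. The local ring $A(t)=A[t]_{\m A[t]}$ is noetherian \cite[Chapter 0, 10.3.1]{EGA}. Let $T$ be its completion. Then $T$ is flat over $A$, has maximal ideal $\m T$, and has cardinality $\nu$.

\medskip\noindent
{\em Claim 1:} The ideal $\p T$ is prime for every $\p\in\Spec A$.

\smallskip\noindent
{\em Proof of Claim 1:} Replacing $A$ by $A/\p$, we assume $A$ is a domain and show that $T$ is one. This is clear if $A$ is a field. Otherwise let $(V,\mathfrak n)$ be a discrete valuation ring dominating $A$. By Chevalley's lemma \cite[Exercise 8.7]{Mat89}, the ideals $\b_j=\mathfrak n^j\cap A$ define the $\m$-adic topology. The maps $(A/\b_j)(t)\to(V/\mathfrak n^j)(t)$ are injective, because a polynomial with a unit coefficient is a nonzerodivisor. Passing to the limit embeds $T$ in the completion of the discrete valuation ring $V(t)$.

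\medskip
For $\p\in W$, let $E_\p$ be the injective hull of $T/\p T$ over $T$. Then $N_\p=\Hom_T(E_\p,E_\p)$ is the completion of $T_{\p T}$; in particular $N_\m=T$. Set
$$N=\prod_{\p\in W\setminus\{\m\}}N_\p.$$
This $T$-module is flat and pure-injective, and satisfies $\m N=N$ and $|N|\le\nu$.

\medskip\noindent
{\em Claim 2:} There is an $A$-linear derivation $\delta\colon T\to N$ such that, for every $r\ge1$, every $r\times r$ matrix $\Omega$ over $N$, and every $\eta\in N^r$, the equation
\begin{align}\label{ode}
\delta a+\Omega a=\eta
\end{align}
has a solution $a\in T^r$.

\smallskip\noindent
{\em Proof of Claim 2:} The partial derivatives $\del/\del t_i$ extend to $A$-linear derivations $\del_i$ of $T$. Any family $(\xi_i)\in N^I$ defines a $T$-linear map $T^{(I)}\to N$. As $T^{(I)}$ is pure in $T^I$, this map extends to some $\sigma\colon T^I\to N$. Then $a\mapsto\sigma((\del_ia)_i)$ is an $A$-linear derivation sending $t_i$ to $\xi_i$. So the values $\delta t_i$ may be prescribed freely.

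There are at most $\nu$ triples $(r,\Omega,\eta)$. Assign to each an $r$-tuple $\mathbf t$ of distinct variables, with different tuples disjoint, and prescribe $\delta\mathbf t=\eta-\Omega\mathbf t$.

\medskip
Let $R=\ker\delta$, an $A$-subalgebra of $T$. Taking $r=1$ and $\Omega=0$ in (\ref{ode}) gives an exact sequence of $R$-modules
\begin{align}\label{resolution}
0\to R\to T\xrightarrow{\ \delta\ }N\to0.
\end{align}

\medskip\noindent
{\em Claim 3:} The ring $R$ is noetherian and local, with maximal ideal $\m R$ and completion $T$. Moreover, $\a T\cap R=\a$ for every ideal $\a$ of $R$.

\smallskip\noindent
{\em Proof of Claim 3:} For a submodule $M\subseteq T^m$, let $MN\subseteq N^m$ be the image of $M\otimes_TN$. Call $M$ {\em stable} if $\delta(M)\subseteq MN$. In that case $\delta(M)=MN$. Indeed, let $g_1,\dots,g_r$ generate $M$, and write $\delta g_j=\sum_ig_i\Omega_{ij}$. Then
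$$\delta\Bigl(\sum_ja_jg_j\Bigr)=\sum_ig_i\Bigl(\delta a_i+\sum_j\Omega_{ij}a_j\Bigr),$$
and the coefficients on the right can be prescribed by (\ref{ode}).

Let $\a=(f_1,\dots,f_m)\subseteq R$, and let $M$ be the kernel of $f=(f_1,\dots,f_m)\colon T^m\to T$. As $N$ is flat, $MN$ is the kernel of $f\colon N^m\to N$. Since $f$ commutes with $\delta$, the module $M$ is stable. Suppose $a\in T^m$ and $f(a)\in R$. Then $\delta a\in MN$, so $\delta a=\delta a'$ for some $a'\in M$. Thus $a-a'\in R^m$, and $f(a)=f(a-a')\in\a$.

This proves $\a T\cap R=\a$ for finitely generated $\a$. Such ideals therefore satisfy the ascending chain condition, and $R$ is noetherian. If an element of $R$ is a unit in $T$, then $\delta$ kills its inverse. So $R$ is local with maximal ideal $\m T\cap R=\m R$. Finally, $\m^jT$ is stable, so $\delta(\m^jT)=\m^jN=N$ and $T=R+\m^jT$. Hence $R/\m^jR\cong T/\m^jT$ for all $j$, which proves the claim.

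\medskip
It follows that $T$ is faithfully flat over $R$, so $R$ is flat over $A$. Also $\p R=\p T\cap R$ is prime. For $\q\in\Spec R$ and $\p\in W$, adjunction gives
$$\RHom_R(k(\q),N_\p)\simeq\Hom_T(k(\q)\otimes^{\mathbf L}_RE_\p,E_\p).$$
The module $E_\p$ is a nonzero $\p R$-power torsion module over $R_{\p R}$. So $k(\q)\otimes_R^{\mathbf L}E_\p$ is acyclic for $\q\ne\p R$; as a nonzero module has nonempty support, it is not acyclic for $\q=\p R$. The functor $\Hom_T(-,E_\p)$ is exact and faithful on $T_{\p T}$-modules. Thus $\cosupp_RN_\p=\{\p R\}$.

Consequently $T$ has cosupport $\{\m R\}$, and $N$ has cosupport $\{\p R\mid\p\in W\setminus\{\m\}\}$. These sets are disjoint, so by (\ref{resolution}) their union is $\cosupp_RR$.

The map $\p\mapsto\p R$ has contraction as a continuous left inverse, so it remains to see that it is continuous. Being flat and $\m$-adically complete, $T$ is the completion of a free $A$-module $A^{(X)}$ \cite[II, Proposition 2.4.3.1]{RG71}. As $A$ is complete, this identifies $T$ with a submodule of $A^X$, and $T/\p T$ with a submodule of $(A/\p)^X$. So $f\in R$ lies in $\p R$ exactly when $\p$ contains all coordinates of $f$. This is a closed condition on $\p$.
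\end{proof}

In the next two examples we take $A=\mathbb Q[\![x,y]\!]$, so that the ring $R$ of Theorem \ref{realization} is a two-dimensional regular local ring.

\begin{example}
For $W=\{0,\m\}$, the cosupport of $R$ consists of the generic point and the closed point only. So the answer to \cite[Question 2.7]{Nak19} is negative: the cosupport of a ring need not be closed under specialization.

Thompson's ring $D=k[\![t]\!][x]$ is another instance. He showed that $(x)\notin\cosupp_DD$ \cite[Example 5.6]{Tho18}. The localization at the height one maximal ideal $(1-tx)$ is not complete, by Lemma \ref{chain_lemma}(3). So Proposition \ref{interpolation}, with $n=0$, gives $\Ext^1_D(Q,D)\ne0$, and $0\in\cosupp_DD$.
\end{example}

\begin{example}\label{dense}
Let $W$ consist of $\m$ and $\lambda$ primes of height one, where $\aleph_0\le\lambda\le2^{\aleph_0}$; for instance, use primes $(y-h)$ with $h\in x\mathbb Q[\![x]\!]$. Then $2^{\aleph_0}\le|R|\le2^\lambda$ and $0\notin\cosupp_RR$. A nonzero element of $R$ lies in only finitely many primes of the cosupport. By (\ref{meets}), $R$ is therefore not derived $S$-complete for any finitely generated $S$, and so is not adically complete at any nonzero ideal.

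Taking $\lambda=\aleph_0$ shows that $\omega$-completeness cannot be replaced by adic completeness in $(\star)$. For $\lambda=\aleph_1$, no countable multiplicative set meets every prime of the cosupport. So $R$ is not even $\omega$-complete, by Lemma \ref{countable_S} and (\ref{meets}). Thus $(\star)$ fails for a regular local ring of cardinality at most $2^{\aleph_1}$.
\end{example}

\begin{cor}\label{independence}
If ZFC is consistent, then it neither proves nor refutes that $(\star)$ holds for all finitely generated modules over commutative noetherian rings of cardinality at most $2^{\aleph_0}$.
\end{cor}
\begin{proof}
The statement follows from the continuum hypothesis, by Theorem \ref{formula_thm}. It fails if $2^{\aleph_0}=2^{\aleph_1}$, by Example \ref{dense}. Each hypothesis is consistent relative to ZFC.
\end{proof}

The rings in Example \ref{dense} have formal curves among their quotients, so they leave the following open.

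\begin{question}
Is the equivalence in Theorem \ref{full_thm} provable in ZFC? Does it hold under $V=L$ for all noetherian rings of infinite Krull dimension?
\end{question}

\begin{thebibliography}{SWW17}

\bibitem[AJL97]{AJL97} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

\bibitem[BIK12]{BIK12} D. J. Benson, S. B. Iyengar, and H. Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.

\bibitem[DS78]{DS78} K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem[Dud61]{Dud61} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

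\bibitem[EM02]{EM02} P. C. Eklof and A. H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem[FR70]{FR70} D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 295--311.

\bibitem[Jen70]{Jen70} C. U. Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra \textbf{15} (1970), 151--166.

\bibitem[Jen72]{Jen72} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[JJT17]{JJT17} C. U. Jensen, S. J{\o}ndrup, and A. Thorup, \emph{Slender domains and compact domains}, Forum Math. \textbf{29} (2017), 893--904.

\bibitem[Mat89]{Mat89} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[Nak19]{Nak19} T. Nakamura, \emph{Cosupports and minimal pure-injective resolutions of affine rings}, J. Algebra \textbf{540} (2019); arXiv:1801.04476.

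\bibitem[Nee11]{Nee11} A. Neeman, \emph{Colocalizing subcategories of $\mathbf D(R)$}, J. Reine Angew. Math. \textbf{653} (2011), 221--243.

\bibitem[NT20]{NT20} T. Nakamura and P. Thompson, \emph{Minimal semi-flat-cotorsion replacements and cosupport}, J. Algebra \textbf{562} (2020); arXiv:1907.04671.

\bibitem[Olb12]{Olb12} B. Olberding, \emph{A counterpart to Nagata idealization}, J. Algebra \textbf{365} (2012), 199--221.

\bibitem[Oso68]{Oso68} B. L. Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968), 315--322.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[She74]{She74} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem[She07]{She07} S. Shelah, \emph{$\aleph_n$-free abelian group with no non-zero homomorphisms to $\Z$}, Cubo \textbf{9} (2007), 59--79.

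\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[SWW17]{SWW17} S. Sather-Wagstaff and R. Wicklein, \emph{Support and adic finiteness for complexes}, Comm. Algebra \textbf{45} (2017), 2569--2592.

\bibitem[Tho18]{Tho18} P. Thompson, \emph{Cosupport computations for finitely generated modules over commutative noetherian rings}, J. Algebra \textbf{511} (2018); arXiv:1702.03270.

\bibitem[VV]{VV} B. Veli\v{c}kovi\'c and A. Vignati, \emph{Non-vanishing higher derived limits}, arXiv:2107.03787.

\end{thebibliography}

\end{document}
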